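\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gn}{\mathfrak n}
\newcommand{\dd}{\mathbf d}
\newcommand{\OO}{\mathbf O}
\newcommand{\ve}{\varepsilon}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\im}{\operatorname{im}}

\title{Smooth Spaltenstein Varieties of Types B, C and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

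\begin{document}

\begin{abstract}
We determine all smooth Spaltenstein varieties of the orthogonal and symplectic groups. For every parabolic subgroup and every nilpotent element, we give an explicit necessary and sufficient condition for the reduced fiber of the generalized Springer map to be smooth. Every smooth fiber is pure dimensional, and its components are iterated Grassmannian fibrations. This extends a theorem of Wen--Wen on pseudo-polarizations. In their case, we show that the components are direct products of Lagrangian Grassmannians and spinor varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex reductive group, $\g$ its Lie algebra, and $P\subset G$ a parabolic subgroup. The generalized Springer map
\[
\mu_P:T^*(G/P)\longrightarrow\g
\]
has as its image the closure of a nilpotent orbit, the \emph{Richardson orbit} of $P$. For $e$ in this image, the reduced fiber $\mu_P^{-1}(e)^{\rm red}$ is a \emph{Spaltenstein variety}. This paper determines when it is smooth.

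In type A the answer follows from classical results. Spaltenstein varieties are connected and pure dimensional, and their irreducible components are counted by Kostka numbers \cite{Spa76,BO11}. Berenstein and Zelevinsky \cite{BZ90} determined when such a number equals one. In types B, C and D, the varieties can be disconnected and can have components of different dimensions \cite[II.11.6]{Spa82}. Li \cite{Li20} proved pure dimensionality when all Jordan blocks of $e$ have the same parity.

Recently, X.~Wen and Y.~Wen \cite{WW26} found a sufficient condition for smoothness. They call $P$ a \emph{pseudo-polarization} of the orbit $\OO_e$ if its Richardson orbit is minimal among the Richardson orbits whose closure contains $e$. For such $P$, in types B, C and D, they prove that $\mu_P^{-1}(e)^{\rm red}$ is an iterated fibration of orthogonal and isotropic Grassmannians. We replace their hypothesis by one that is also necessary.

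Let $V$ carry a nondegenerate form with $\langle y,x\rangle=\ve\langle x,y\rangle$. Put $G=\SO(V)$ if $\ve=1$ and $G=\Sp(V)$ if $\ve=-1$. Let $P$ be the stabilizer of an isotropic flag $0=F_0\subset\dots\subset F_k$ of type $(p;q)$, that is,
\[
p=(p_1,\dots,p_k),\qquad p_s=\dim F_s/F_{s-1},\qquad q=\dim F_k^\perp/F_k .
\]
The $p_s$ may come in any order. Write $|p|_i$ for the sum of the $i$ largest entries of $p$, padded by zeros. For $e$ in the image of $\mu_P$, let $m_j$ be the number of its Jordan blocks of size $j$, and for $i\ge0$ set
\begin{equation}\label{eq.u}
u_{2i}=\dim\ker e^{2i}-2|p|_i,\qquad u_{2i+1}=\dim\ker e^{2i+1}-2|p|_i-q .
\end{equation}

\begin{definition}\label{def.adm}
A \emph{segment} is a maximal interval $J$ of integers, with at least two elements, on which $u_j\ge2$. Its \emph{weights} are
\[
w_j=m_j+\#\{j'\in\{j-1,j+1\}\mid u_{j'}=1\},\qquad j\in J .
\]
The segment is \emph{admissible} in the following cases.
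\begin{itemize}
\item[(A)] The sequence of weights, or its reverse, has one of the forms
\[
(m,0,\dots,0),\qquad(m,1,0,\dots,0),\qquad(m,0,\dots,0,1).
\]
\item[(B)] $J=\{j-1,j,j+1\}$ with $(-1)^j=\ve$, and either the weights are $(0,m,0)$ and $u_j=2$, or the weights are $(1,m,1)$ and $u_j=3$.
\end{itemize}
\end{definition}

Very even orbits contribute one more family. If $\ve=1$ and all Jordan blocks of $e$ are even, then $F^0=\sum_i(\ker e^i\cap\im e^i)$ is a maximal isotropic subspace. We then call $(P,e)$ \emph{sporadic} if $q=0$, exactly one of $u_2,u_4,\dots$ is nonzero, that one equals $4$, and $F_k$ and $F^0$ lie in different families of maximal isotropic subspaces.

\begin{theorem}[Theorems~\ref{thm.product}, \ref{thm.primitive} and Section~\ref{sec.even}]\label{thm.main}
Let $G$ be of type B, C or D, let $P$ be any parabolic subgroup, and let $e$ lie in the image of $\mu_P$.
\begin{itemize}
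\item[(1)] The variety $\mu_P^{-1}(e)^{\rm red}$ is smooth if and only if every segment is admissible or $(P,e)$ is sporadic.
\item[(2)] If it is smooth, then it is pure dimensional, and each connected component is an iterated fibration whose fibers are ordinary, orthogonal or symplectic Grassmannians.
\end{itemize}
\end{theorem}

Pseudo-polarizations fall under the simplest case of the criterion, where the conclusion is stronger.

\begin{theorem}[Corollary~\ref{cor.pseudo}]
If $P$ is a pseudo-polarization of $\OO_e$, there are no segments. Whenever there are no segments, every connected component of $\mu_P^{-1}(e)^{\rm red}$ is a direct product of Lagrangian Grassmannians and spinor varieties.
\end{theorem}

The proof has two parts. First we factor an arbitrary Spaltenstein variety, smooth or not, along the indices with $u_j\le1$. The case $u_j=0$ is in the spirit of the row and column removal of Kraft--Procesi \cite{KP82}, refined by Henderson \cite{Hen15} and Li \cite{Li19}. The case $u_j=1$ produces the correction term in $w_j$. We also use the rectangular symmetry of \cite{Hen15,Li19}, and the reduction to primitive cases is modeled on \cite{BZ90}.

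Then we classify the smooth factors. The main observation is that smoothness of a Spaltenstein variety forces smoothness of \emph{every} fiber of the map $F_\bullet\mapsto F_k$. These fibers are Spaltenstein varieties of type A.

We do not classify the smooth fibers of exceptional groups. Example~\ref{ex.exc} shows that pseudo-polarizations can have singular fibers there.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec.pre} fixes notation and recalls type A. Section~\ref{sec.prod} proves the product decomposition and applies it to pseudo-polarizations. Section~\ref{sec.geo} classifies the smooth factors. Section~\ref{sec.even} treats very even orbits and completes the proof of Theorem~\ref{thm.main}.

\section{Preliminaries on Spaltenstein varieties}\label{sec.pre}

All varieties are reduced. For sequences of nonnegative integers, $|p|$ is the sum of the entries, and $p\le\rho$ means that $|p|=|\rho|$ and $|p|_i\le|\rho|_i$ for all $i$. The transpose of a partition $\nu$ is $\nu^t$. We put $\chi(S)=1$ if the statement $S$ holds, and $\chi(S)=0$ otherwise.

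\medskip
\textbf{Type A}: Let $e$ be a nilpotent operator on $F$ with partition $\nu$. For $p=(p_1,\dots,p_k)$ with $|p|=|\nu|$, let $Z(F,p)=Z(\nu,p)$ be the variety of flags $0=F_0\subset\dots\subset F_k=F$ with $\dim F_s/F_{s-1}=p_s$ and $eF_s\subset F_{s-1}$. Put
\[
v_i(\nu,p)=|\nu^t|_i-|p|_i=\dim\ker e^i-|p|_i .
\]
We use the following facts; see \cite{Spa76} and \cite[\S2]{BO11}. The variety $Z(\nu,p)$ is nonempty exactly when $p\le\nu^t$. It is then connected, of pure dimension
\begin{equation}\label{eq.dimA}
\tfrac12\Big(\dim\mathfrak{gl}(F)^e-\sum p_s^2\Big),
\end{equation}
and its number of irreducible components is the Kostka number $K_{\nu^t,p}$. By the Gale--Ryser theorem, $p\le\nu^t$ holds exactly when $p$ is a sum of indicator vectors of subsets of $\{1,\dots,k\}$ of sizes $\nu_1,\nu_2,\dots$.

\begin{lemma}\label{lem.A}
Suppose that $Z(\nu,p)$ is nonempty and smooth.
\begin{itemize}
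\item[(1)] If $k\ge2$ and $v_i(\nu,p)>0$ for $0<i<k$, then $\nu=[k^g,1^y]$ or $\nu=[k^g,(k-1)^y]$, with $y\ge k$. In the first case $p_s>g$ for all $s$.
\item[(2)] If $\nu=[a,b]$ with $a>b$, then exactly $b$ entries of $p$ equal $2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $K_{\nu^t,p}=1$. For (1), we use the type A case of \cite{BZ90}: if a dominant weight has multiplicity one in a simple $\mathfrak{sl}_k$-module, and every simple root occurs in its difference with the highest weight, then the highest weight is a multiple of $\omega_1$ or of $\omega_{k-1}$. This gives the two shapes. In the first, $v_{k-1}=\min p-g$, so $y=\sum(p_s-g)\ge k$. In the second, $v_1=g+y-\max p$, so $y=\sum(g+y-p_s)\ge k$.

For (2), suppose that $g$ entries equal $2$. Then $K_{\nu^t,p}$ counts standard tableaux with two columns of lengths $a-g>b-g$. This number is $1$ only if $g=b$.
\end{proof}

\textbf{Types B, C and D}: A \emph{datum} $D=(\dd;p;q)$ consists of a sign $\ve$, the partition $\dd$ of a nilpotent $e\in\g$, and nonnegative integers $p_1,\dots,p_k,q$ with $2|p|+q=\dim V$. Let $X(D)$ be the variety of isotropic flags of type $(p;q)$ with
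\[
eF_s\subset F_{s-1}\quad(1\le s\le k),\qquad eF_k^\perp\subset F_k .
\]
This is $\mu_P^{-1}(e)^{\rm red}$, except when $\ve=1$ and $q=0$. In that case the family of $F_k$ divides $X(D)$ into two open and closed \emph{halves}, and $\mu_P^{-1}(e)^{\rm red}$ is one of them.

A \emph{$q$-subspace} is an isotropic subspace $F$ with $\dim F^\perp/F=q$ and $eF^\perp\subset F$. The fiber of $F_\bullet\mapsto F_k$ over it is $Z(F,p)$.

Let $c_j$ be the number of parts of $\dd$ that are at least $j$, and let $C_j=c_1+\dots+c_j=\dim\ker e^j$. Define $u_j$ by \eqref{eq.u}. Then
\begin{equation}\label{eq.odd}
u_{2i+1}=u_{2i}+c_{2i+1}-q .
\end{equation}
If $(-1)^j\neq\ve$, the form $\langle e^jx,y\rangle$ is alternating, so $e^j$ has even rank. Hence
\begin{equation}\label{eq.parity}
u_j\text{ is even whenever }(-1)^j\ne\ve .
\end{equation}

For $q\le c_1$ we define a partition $\nu(\dd,q)$. Subtract $1$ from each of the $q$ largest parts of $\dd$, and reorder. Group the odd parts into consecutive pairs, and replace each pair $a\ge b$ by $a+1,b-1$. Finally, halve all parts.

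\begin{lemma}\label{lem.nonempty}
The variety $X(D)$ is nonempty if and only if all $u_j\ge0$. If $q\le c_1$, then $\nu=\nu(\dd,q)$ satisfies
\begin{equation}\label{eq.nu}
|\nu^t|_i=\big\lfloor\tfrac12\min(C_{2i},C_{2i+1}-q)\big\rfloor,\qquad v_i(\nu,p)=\big\lfloor\tfrac12\min(u_{2i},u_{2i+1})\big\rfloor,
\end{equation}
and some $q$-subspace has partition $\nu$.
\end{lemma}

\begin{proof}
Put $\hat p=(p_1,\dots,p_k,q,p_k,\dots,p_1)$. The Richardson partition is the collapse of $\hat p^{\,t}$ \cite[\S7.3]{CM93}, so $X(D)\neq\emptyset$ exactly when $\hat p\le\dd^t$. This means that any set $I$ of entries of $\hat p$ has sum at most $C_{|I|}$. The conditions $u_j\ge0$ express this for symmetric sets $I$. The general case follows by intersecting and uniting $I$ with its reflection, because $C_j$ is concave in $j$.

Let $\mathbf f$ be the partition obtained after the subtraction. Then $C_{2i}-\sum_r\min(f_r,2i)$ counts the shortened parts $d_r\le2i$, while $C_{2i+1}-q-\sum_r\min(f_r,2i)$ counts the unshortened parts $d_r>2i$. One of these counts is zero. Modifying the odd pairs lowers $\sum_r\min(f_r,2i)$ by at most $1$ and makes it even. This proves \eqref{eq.nu}.

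Thus $X(\dd;p;q)\ne\emptyset$ exactly when $p\le\nu^t$. Taking $p=\nu^t$ gives a $q$-subspace with partition $\nu'\le\nu$. Taking $p=(\nu')^t$ then gives $\nu\le\nu'$.
\end{proof}

From now on, every datum is understood to have $X(D)\neq\emptyset$. Then $u_0=0$, and for $j>2k$ we have $u_j=0$ if $j$ is odd and $u_j=q$ if $j$ is even. So all segments lie in $\{1,\dots,2k\}$.

\begin{lemma}\label{lem.even}
If $q\le1$ and $u_{2i}\ge2$, then $u_{2i\pm1}\ge2$. Hence for $q\le1$ the segments and their weights are determined by $\dd$ and the numbers $u_{2i}$.
\end{lemma}

\begin{proof}
Since $u_{2i}>q$, the $i$-th largest entry of $p$ is positive. So $2\le u_{2i}\le u_{2i-2}+2c_{2i-1}-2$, which gives $u_{2i-2}+c_{2i-1}\ge2$. By \eqref{eq.odd}, $u_{2i\pm1}\ge2-q$. If $q=1$, then $\ve=1$ and these numbers are even by \eqref{eq.parity}.
\end{proof}

The \emph{label} of a segment consists of its weight sequence, with the positions where $(-1)^j=\ve$ marked, taken up to reversal. For a segment with three elements, it also records the middle value of $u$. Admissibility depends only on the label.

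\section{Product decompositions and pseudo-polarizations}\label{sec.prod}

We begin with the rectangular symmetry of \cite{Hen15,Li19}, and include a proof in the form we need.

\begin{lemma}\label{lem.mirror}
Let $n=2k+1$; if $q=0$, we also allow $n=2k$. Put $\ell=c_1$, and let $D^*$ have sign $(-1)^n\ve$, parts $n-d_1,\dots,n-d_\ell$, and type $((\ell-p_s)_s;q^*)$. Here $q^*=\ell-q$ for odd $n$, and $q^*=0$ for even $n$. Then $X(D^*)\cong X(D)$, and $D^*$ has the same labels as $D$. Moreover $u_j^*=u_{n-j}$ for $0\le j\le n$, where $j$ is required to be even if $n$ is even.
\end{lemma}

\begin{proof}
Give $\CC((t))$ the involution $\bar t=-t$. On $L=\CC[[t]]^\ell$, take a sesquilinear form $h$ whose Gram matrix has diagonal blocks $t^jB_j$, where $B_j\in\mathrm{GL}_{m_j}(\CC)$ and $B_j^T=(-1)^{j+1}\ve B_j$. Then $h(y,x)=-\ve\overline{h(x,y)}$. With $\vee$ denoting the dual lattice, we have
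\[
(V,\langle\,,\rangle,e)\cong(L^\vee/L,\operatorname{Res}h,t).
\]
Thus $X(D)$ parametrizes chains $L=L_0\subset\dots\subset L_n=L^\vee$, with prescribed step dimensions, such that $tL_s\subset L_{s-1}$ and $L_s^\vee=L_{n-s}$.

The assignment $L_s^*=t^{n-s}L_{n-s}$ identifies these with the chains of the same kind from $t^nL^\vee$ to $L$ for the form $t^{-n}h$. Each step dimension $x$ becomes $\ell-x$. This gives the isomorphism.

The formula for $u^*$ follows from $C_j^*=\ell j-\dim V+C_{n-j}$. So $j\mapsto n-j$ matches the segments and their labels; for even $n$, use Lemma~\ref{lem.even}.
\end{proof}

In the next lemma, negative powers of $e$ denote preimages.

\begin{lemma}\label{lem.reorder}
Suppose that $Z(F,p)\ne\emptyset$. Let $I\subset\{1,\dots,k\}$ have $i\ge1$ elements, and assume $\dim\ker e^i\le p_I:=\sum_{s\in I}p_s$. Form $\tilde p$ by moving the entries indexed by $I$ to the front, keeping relative orders. Write $r=|I\cap\{1,\dots,s\}|$. Then
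\begin{equation}\label{eq.reorder}
H_r=F_s\cap\ker e^r,\qquad H_{i+s-r}=e^{-(i-r)}F_s,\qquad F_s=H_r+e^{i-r}H_{i+s-r}
\end{equation}
define mutually inverse bijections between the flags $F_\bullet\in Z(F,p)$ and $H_\bullet\in Z(F,\tilde p)$.
\end{lemma}

\begin{proof}
Nonemptiness gives $\dim\ker e^i=p_I$. Write $F=A\oplus B$, where $e^iA=0$ and $B$ has $\ell$ Jordan blocks, all of size at least $i$. We claim that the flags in $Z(F,p)$ are exactly those of the form
\begin{equation}\label{eq.split}
F_s=A_r\oplus(e|_B)^{-r}B_{s-r},\qquad A_\bullet\in Z(A,(p_s-\ell)_{s\in I}),\quad B_\bullet\in Z(e^iF,(p_s)_{s\notin I}).
\end{equation}
Such flags clearly lie in $Z(F,p)$. For the converse we use induction on $k$, the case $I=\emptyset$ being trivial.

Suppose $1\in I$. The flag on $F/F_1$ shows that $e^{-(i-1)}F_1\subset\ker e^i$ has dimension at least $p_I$, so the two spaces are equal. Hence $F_1\supset e^{i-1}\ker e^i\supset\ker e|_B$, and $F_1=A_1\oplus\ker e|_B$. Apply the induction hypothesis to $A/A_1\oplus eB$ with $i-1$.

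Suppose $1\notin I$. The kernel of $e^i$ on $F/F_1$ has dimension $p_I-\dim F_1+\dim(F_1\cap e^iF)$, and this is at least $p_I$. Hence $F_1\subset e^iB$. Apply the induction hypothesis to $A\oplus B/F_1$ with $i$. This proves the claim.

The same pairs $(A_\bullet,B_\bullet)$ parametrize $Z(F,\tilde p)$. The formulas \eqref{eq.reorder} follow from \eqref{eq.split}, since $e^{i-r}A\subset A_r$ and $(e|_B)^{-r}e^iB=e^{i-r}B$.
\end{proof}

\begin{proposition}\label{prop.cut}
Suppose that $u:=u_{2i}\le1$ for some $1\le i\le k$. Let $I$ index $i$ largest entries of $p$, and put $\ell=c_{2i}$. Define data of sign $\ve$ by
\[
D'=\big([d_r]_{d_r<2i};(p_s-\ell)_{s\in I};u\big),\qquad
D''=\big([d_r-2i]_{d_r>2i}\cup[1^u];(p_s)_{s\notin I};q\big).
\]
Then $X(D)\cong X(D')\times X(D'')$. The labels of $D$ are those of $D'$ together with those of $D''$.
\end{proposition}

\begin{proof}
The radical of $\ker e^i$ is $\ker e^i\cap\im e^i$, of dimension $C_{2i}-C_i$. So an isotropic subspace of $\ker e^i$ has dimension at most $\lfloor C_{2i}/2\rfloor=|p|_i$. Hence Lemma~\ref{lem.reorder} applies to every $F_k$ that occurs. The subspaces in \eqref{eq.reorder} have constant dimension, so these formulas define morphisms in both directions. We may therefore assume $I=\{1,\dots,i\}$, without changing $F_k$.

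Write $V=V'\perp W$, where $V'$ is a sum of the Jordan blocks of size less than $2i$. Now $F_i$ is maximal isotropic in $\ker e^i$. It therefore contains the radical, and in particular $\ker e^i|_W$. For $s\le i$ we have $e^{i-s}F_i\subset F_s\subset\ker e^s$, so
\[
F_s=F_s'\oplus\ker e^s|_W,\qquad F_s'\subset V'.
\]
The space $(F_i')^\perp/F_i'$ has dimension $u\le1$, so $e$ acts on it by zero. Thus $F'_\bullet\in X(D')$, and every such flag is allowed. The rest of $F_\bullet$ is a flag in
\[
F_i^\perp/F_i=(F_i')^\perp/F_i'\ \perp\ e^iW/\ker e^i|_W,
\]
which has the partition of $D''$. If $u=1$, the first summand is canonically isomorphic to $\det V'$, compatibly with the forms up to a fixed scalar. So this family of spaces, with form and operator, is constant over $X(D')$. This gives the product.

By \eqref{eq.u}, $u''_j=u_{2i+j}$ for $j\ge1$. The extra part $[1^u]$ accounts for the contribution of $u_{2i}$ to $w_{2i+1}$. This matches the segments above $2i$.

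We also have $u'_{2s}=u_{2s}$ for $s\le i$, and
\[
u_{2s+1}-u'_{2s+1}=\ell+u-q\ge u_{2i+1}\ge0\qquad(s<i).
\]
Lemma~\ref{lem.even}, applied to $D'$, now matches the segments below $2i$.
\end{proof}

We refer to this decomposition as \emph{cutting at $2i$}.

\begin{lemma}\label{lem.convert}
Suppose that $q=1$, $k\ge1$, and all parts of $\dd$ are less than $2k$. Then $(\dd\cup[2k-1];(p_s+1)_s;0)$ has the same labels as $D$, and its variety consists of two copies of $X(D)$.
\end{lemma}

\begin{proof}
Let $E=(\dd\cup[2k+1];(p_1+1,\dots,p_k+1,1);0)$. It has the same $u_{2i}$ as $D$ for $i\le k$, so it is a datum with $u_{2k}=1$. Cutting it at $2k$ gives $D$ and $([1,1];1;0)$. The latter has no segment, and its variety is two points.

Now form $E^*$ with $n=2k+2$ and cut at $2$. The first factor is the point $X([1];0;1)$. Lemma~\ref{lem.mirror} with $n=2k$ turns the second datum into the one in the statement.
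\end{proof}

\begin{definition}
Put $n=2k+1$ if $q>0$, and $n=2k$ if $q=0$. The datum $D$ is \emph{primitive} if $n\ge3$, all parts of $\dd$ are less than $n$, and $u_j\ge2$ for $0<j<n$.
\end{definition}

A primitive datum has the single segment $\{1,\dots,n-1\}$, with weights $m_j$. All its $p_s$ are positive, since $u_{2k-1}\le2\min p$. Also $q=u_{2k}\ne1$. The datum $D^*$, formed with the same $n$, is again primitive.

Write $X\sim X'$ if $X$ and $X'$ become isomorphic after multiplying each by a nonempty finite set.

\begin{theorem}\label{thm.product}
For every datum $D$,
\[
X(D)\sim Y\times\prod_JX(D_J).
\]
Here $Y$ is a product of Lagrangian Grassmannians and spinor varieties, $J$ runs over the segments of $D$, and $D_J$ is primitive with the label of $J$.
\end{theorem}

\begin{proof}
We use induction on $k$. For $k=0$ the variety is a point. Suppose that $u_j\le1$ for some $2\le j\le2k-1$. By Lemma~\ref{lem.mirror} with $n=2k+1$, we may take $j$ even. Cutting at $j$ gives two data with smaller $k$.

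Otherwise, replace $D$ by $D^*$ with $n=2k+1$. Then all parts are at most $2k$, and $u_{2k}=q$. If $u_1,u_{2k}\ge2$, then $D$ is primitive. If not, we may assume $u_{2k}\le1$, after passing to $D^*$ once more. Cut at $2k$, and apply Lemma~\ref{lem.convert} if $q=1$. We reach a datum with $q=0$ and all parts less than $2k$. For $k\ge2$ it is primitive by Lemma~\ref{lem.even}. For $k=1$ it has $e=0$, and its variety is a Lagrangian Grassmannian or a union of spinor varieties.
\end{proof}

\begin{corollary}\label{cor.pseudo}
If $D$ has no segments, every connected component of $X(D)$ is a product of Lagrangian Grassmannians and spinor varieties. This is the case when $P$ is a pseudo-polarization of $\OO_e$.
\end{corollary}

\begin{proof}
Only the last assertion needs proof. The Levi subalgebra has dimension $\sum p_s^2+q(q-\ve)/2$. By minimality, no datum with the same $\dd$ has both a larger $\hat p$ in the dominance order and a larger Levi dimension. Hence $p=\nu(\dd,q)^t$ up to order and zero entries. By \eqref{eq.nu}, $\min(u_{2i},u_{2i+1})\le1$ for all $i$.

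A segment must therefore have the form $\{2s-1,2s\}$. Arrange $p$ in decreasing order. Cut at $2s-2$, apply Lemma~\ref{lem.mirror} with odd $n$ to the second factor, and cut at $2(k-s)$; omit cuts at $0$. This leaves a datum $(\dd_0;p_0;q_0)$ with one step and $u_1,u_2\ge2$. By Lemma~\ref{lem.nonempty}, both $(\dd_0;p_0\pm1;q_0\mp2)$ have nonempty varieties. Inserting their flags and undoing the three operations, we see that both replacements $(p_s,q)\mapsto(p_s\pm1,q\mp2)$ give data with partition $\dd$.

Take the upper signs if $p_s\ge q$, and the lower signs otherwise. This increases both $\hat p$ and the Levi dimension, a contradiction.
\end{proof}

\section{The geometry of primitive Spaltenstein varieties}\label{sec.geo}

A \emph{tower} is an iterated bundle over a point in which each step is of one of two kinds. It parametrizes all subspaces of a given dimension in a vector bundle, or all isotropic subspaces of a given dimension in an orthogonal or symplectic bundle. Towers are smooth and pure dimensional. Their connected components are iterated fibrations of connected Grassmannians, since the successive bases have simply connected components.

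\begin{theorem}\label{thm.primitive}
Let $D$ be primitive. Then $X(D)$ is smooth if and only if the segment of $D$ is admissible. In that case $X(D)$ is a tower.
\end{theorem}

\begin{proof}[Proof of sufficiency]
By Lemma~\ref{lem.mirror} we may reverse the weights. If $\dd=[1^m]$, then $X(D)$ is an isotropic flag variety.

If $\dd=[2,1^m]$, then $\ve=-1$ and $e=\langle\,\cdot\,,x\rangle x$ for some vector $x$. The conditions defining $X(D)$ reduce to $x\in F_k$. So $X(D)$ is a flag bundle over an isotropic Grassmannian of $x^\perp/\CC x$.

For the next cases, suppose that $n\ge4$ and that $e^{n-2}V$ is a line. Then $F_1$ contains this line. Otherwise $e^{n-2}F_1^\perp\subset F_1$ would give $F_1^\perp\subset\ker e^{n-2}$, and hence $F_1\supset e^{n-2}V$ after all.

Let $\dd=[n-1,1^m]$ with $n\ge4$. Then $F_1$ ranges over an isotropic Grassmannian of $\ker e/e^{n-2}V$, and $F_1^\perp/F_1$ has partition $[n-3,1^{m-2p_1+2}]$. Repeating this in families leads to one of the first two cases.

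In case (B), $\dd=[3^g,2^m,1^g]$ with $g\in\{0,1\}$, and $\{p_1,p_2\}=\{1+g,m-1+g\}$. Lemma~\ref{lem.mirror} with $n=4$ exchanges $p_1$ and $p_2$, so take $p_1=1+g$. The subspaces $e^2V\subset F_1\subset\ker e\cap\im e$ form a $\PP^{m-1}$. The operator $\bar e$ on $F_1^\perp/F_1$ has partition $[2^{m-2},1^{2+2g}]$. Finally, $F_2$ corresponds to any maximal isotropic subspace of $\ker\bar e/\im\bar e$.
\end{proof}

For necessity we need several obstructions to smoothness. The first holds for every reductive group. Fix a nondegenerate invariant form $\kappa$ on $\g$, and put $\omega(x,y)=\kappa(e,[x,y])$.

\begin{lemma}\label{lem.isotropy}
Let $\gp=\mathfrak l\oplus\gn$ be a point of a Spaltenstein variety. Write the Zariski tangent space there as $T/\gp\subset\g/\gp$. If the point is smooth, then $\omega$ vanishes on $T$. If $\omega$ vanishes on $T$, then $\dim T/\gp\le\frac12(\dim\g^e-\dim\mathfrak l)$.
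\end{lemma}

\begin{proof}
The Spaltenstein variety and $\OO_e\cap\gn$ have the same preimage in $G$ under the smooth maps $g\mapsto g\cdot\gp$ and $g\mapsto g^{-1}\cdot e$. The intersection of $\OO_e$ with a Borel subalgebra is Lagrangian, and subvarieties of isotropic varieties are isotropic \cite[Theorem 3.3.7, Proposition 1.3.30]{CG97}. This proves the first claim. For the second, $\omega$ has radical $\g^e$, so $\dim T\le\frac12(\dim\g+\dim\g^e)$.
\end{proof}

\begin{proposition}\label{prop.fiber}
If $X(D)$ is smooth at all points with $F_k=F$, then $Z(F,p)$ is smooth.
\end{proposition}

\begin{proof}
Two Zariski tangent vectors at a point of $Z(F,p)\subset X(D)$ are represented by elements $x,y\in\g$ preserving $F$. Since $e$ vanishes on $F^\perp/F$, and $V/F^\perp$ is dual to $F$,
\[
\operatorname{tr}_V(e[x,y])=2\operatorname{tr}_F(e[x,y]).
\]
The left side is zero by Lemma~\ref{lem.isotropy}. The same lemma for $\mathrm{GL}(F)$ now bounds the tangent space of $Z(F,p)$ by \eqref{eq.dimA}. This number is the dimension of $Z(F,p)$ at every point.
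\end{proof}

Next consider $\dd=[(2h)^m]$ and $q=0$. Write $V=M\otimes\CC[t]/(t^{2h})$ and $e=t$, where $M$ has a form $(\,,)$ of sign $-\ve$ and
\[
\langle xt^a,yt^b\rangle=(-1)^b(x,y)\,\chi(a+b=2h-1).
\]
Let $U\subset M$ be isotropic of dimension $r$. Let $\varphi:U\to M$ be linear, such that the form $(x,\varphi y)$ on $U$ has sign $-\ve$. Then
\begin{equation}\label{eq.F}
F(U,\varphi)=\{xt^{h-1}+\varphi(x)t^h\mid x\in U\}+U^\perp t^h+e^{h+1}V
\end{equation}
is a $0$-subspace. Its partition is $\nu_r=[(h+1)^r,h^{m-2r},(h-1)^r]$, and
\begin{equation}\label{eq.vr}
v_i(\nu_r,p)=\tfrac12u_{2i}-r\chi(i=h).
\end{equation}

\begin{lemma}\label{lem.rect}
In this situation, let $r=1$ if $\ve=-1$, and $r=2$ if $\ve=1$. If $m\ge2r$ and $u_{2h}\ge2r$, then the connected component of $X(D)$ containing $Z(e^hV,p)$ is singular.
\end{lemma}

\begin{proof}
Choose $U$ and $\varphi$ so that $(x,\varphi y)$ is nondegenerate on $U$. Then $F(U,z\varphi)$ tends to $e^hV$ as $z\to\infty$. By \eqref{eq.vr}, this curve lies in the image of $F_\bullet\mapsto F_k$. That map is proper with connected fibers. So the connected component strictly contains $Z(e^hV,p)$.

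On the other hand, $\dim\g^e=hm^2$, and \eqref{eq.dimA} gives
\[
\dim Z(e^hV,p)=\tfrac12\Big(hm^2-\sum p_s^2\Big)=\tfrac12(\dim\g^e-\dim\mathfrak l).
\]
By Lemma~\ref{lem.isotropy}, a smooth connected component is irreducible of at most this dimension. This is a contradiction.
\end{proof}

The last obstruction comes from fixed points. The fixed locus of a reductive group on a smooth variety is smooth. Suppose that $D'=(\dd';p';q')$ and $D''=(\dd'';p'';q'')$ have sign $\ve$, and that $D=(\dd'\cup\dd'';p'+p'';q'+q'')$. Then $X(D')\times X(D'')$ is open and closed in the fixed locus on $X(D)$ of the involution $(1,-1)$ of $V'\perp V''$. We call $D'$ a \emph{summand} of $D$. If $X(D)$ is smooth, so is $X(D')$.

\begin{lemma}\label{lem.summand}
Let $(\dd';\rho;q')$ be a datum of sign $\ve$, with $\dd=\dd'\cup\dd''$, whose numbers satisfy $u_j'\le u_j$ for all $j$. Then $D$ has a summand $(\dd';p';q')$ with $p'\le\rho$.
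\end{lemma}

\begin{proof}
Put $q''=q-q'$. Large even $j$ gives $q''\ge0$, and $j=1$ gives $q''\le c_1''$. Let $\nu''=\nu(\dd'',q'')$. The hypothesis reads
\[
2(|p|_i-|\rho|_i)\le\min(C''_{2i},C''_{2i+1}-q'').
\]
By \eqref{eq.nu}, $p\le(\rho^t\cup\nu'')^t$. The Gale--Ryser theorem gives $p=p'+p''$ with $p'\le\rho$ and $p''\le(\nu'')^t$. Both varieties are nonempty by Lemma~\ref{lem.nonempty}.
\end{proof}

When $q=q'=0$, it suffices by \eqref{eq.odd} to check the hypothesis for even $j$. When $D$ is primitive with $q\ge2$ and $\rho$ has $k$ entries, it suffices to check it at the indices where $u'_j>2$.

\begin{proof}[Proof of necessity in Theorem~\ref{thm.primitive}]
Suppose that $D$ is primitive and not admissible, and that $X(D)$ is smooth. Choose such a $D$ with $(n,c_1)$ lexicographically minimal. By Lemma~\ref{lem.mirror}, we may assume that either $q=0$, or $q\ge2$ and $\ve=-1$. Put $\delta=0$ in the first case and $\delta=1$ in the second.

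Let $\nu=\nu(\dd,q)$. Lemma~\ref{lem.nonempty}, Proposition~\ref{prop.fiber} and Lemma~\ref{lem.A}(1) show that
\begin{equation}\label{eq.shape}
\text{if }k\ge2,\text{ then }\nu=[k^g,1^y]\text{ or }[k^g,(k-1)^y],\text{ with }y\ge k.
\end{equation}

\smallskip
\emph{Step 1: a family of summands.} Suppose that $\dd$ contains $\dd'=[a_1,a_2,b_1,b_2]$, where $a_1\ge a_2>b_1\ge1$. We require $a_1=a_2$ and $b_1=b_2$, with two further possibilities when $\delta=1$: the parts $a_1,a_2$ may be distinct and even, and $b_2$ may be $0$ if $b_1$ is even. Put
\[
\alpha=\Big\lfloor\frac{a_2-\delta}2\Big\rfloor,\qquad\beta=\Big\lceil\frac{b_1}2\Big\rceil,\qquad
\sigma=\Big(\Big\lceil\frac{a_1-\delta}2\Big\rceil,\ \alpha+1,\ \beta-1,\ \Big\lfloor\frac{b_2}2\Big\rfloor\Big).
\]
The entries of $\sigma$ are at most $k$, and $\beta\le\alpha+1$. For $(\dd';\sigma^t;2\delta)$, formula \eqref{eq.u} gives
\[
u'_{2i}=2\chi(\beta\le i\le\alpha)+2\delta\chi(i>\alpha).
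\]
If $\delta=1$, then for odd $j$ formula \eqref{eq.odd} gives
\begin{equation}\label{eq.pattern}
u'_j=c'_j-2\quad(j\le b_1),\qquad u'_j=c'_j\quad(j>b_1).
\end{equation}
All these values lie between $0$ and $2$. So $D$ has a summand $D'=(\dd';p';2\delta)$ with $p'\le\sigma^t$.

\smallskip
\emph{Step 2: at most one part of $\dd$ is repeated.} Otherwise take $\dd'=[a,a,b,b]$ in Step 1. Write $p'$ as a sum of indicator vectors of sets with sizes $\sigma$. Move to the third set an element of the second that it does not contain. This gives sets $S_1,\dots,S_4$ with
\[
|S_1|+|S_2|=a-\delta,\qquad|S_3|+|S_4|=b,\qquad S_3\not\subset S_2 .
\]

Write $V'=W\oplus W^*$, where $W$ and $W^*$ are $e$-stable and isotropic with partition $[a,b]$. Let $\CC^*$ act on them with weights $\pm1$. A fixed flag, completed by its orthogonals, is determined by its intersection with $W$. So the fixed locus in $X(D')$ is the disjoint union of the varieties $Z([a,b],\xi)$, where $\xi=(\xi_1,\dots,\xi_n)$ satisfies
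\[
\xi_s+\xi_{n+1-s}=p'_s\quad(s\le k),\qquad\xi_{k+1}=1\ \text{ if }\delta=1 .
\]
Take $\xi_s=\chi(s\in S_2)+\chi(s\in S_3)$ and $\xi_{n+1-s}=\chi(s\in S_1)+\chi(s\in S_4)$. Then $Z([a,b],\xi)$ is nonempty, and fewer than $b$ entries of $\xi$ equal $2$. It is singular by Lemma~\ref{lem.A}(2), a contradiction.

\smallskip
\emph{Step 3: if $\ve=-1$ and $0<h<k$, then $m_{2h}\le1$.} The datum $([2h,2h];[h+1,h-1]^t;0)$ has $u'_{2h}=2$ and all $u'_j\le2$. If $m_{2h}\ge2$, Lemma~\ref{lem.summand} gives a summand that is singular by Lemma~\ref{lem.rect}.

\smallskip
\emph{Step 4: the case $q\ge2$.} Here $c_1=q+u_1\ge4$.

We first note that a summand $(\dd';p';q')$ with a non-admissible segment $J$ must have $\dd'=\dd$. Indeed, Theorem~\ref{thm.product} gives a non-admissible primitive datum with smooth variety, whose value of $n$ is $|J|+1$. By minimality $J=\{1,\dots,n-1\}$. That datum then has as many parts as $\dd'$, and minimality applies again.

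Let $b$ be the smallest part of $\dd$, and suppose that at least two parts exceed $b$. Among them we can choose $a_1\ge a_2$, either equal or both even. Apply Step 1 with $(b_1,b_2)=(b,b)$ if $b$ is odd, and $(b,0)$ if $b$ is even. The numbers $\tilde u_j$ of the summand satisfy $\tilde u_j\ge u'_j$. So it has a segment $J\supset\{b,\dots,a_2\}$.

If $a_1\notin J$, the index following $J$ is odd, and \eqref{eq.pattern} shows that $\tilde u=1$ there. If $b_2=0$, the index $j$ preceding $J$ is odd: otherwise $\tilde u_j=0$ by \eqref{eq.parity}, and $\tilde u_{j+1}=1$ by \eqref{eq.odd}. Again \eqref{eq.pattern} gives $\tilde u_j=1$. In all cases,
\[
\sum_{j\in J,\,j\le b}w_j\ge2,\qquad\sum_{j\in J,\,j>b}w_j\ge2 .
\]
No admissible segment can be divided in this way. Hence $\dd=\dd'$. Since $c_1\ge4$, we get $\dd=[a_1,a_2,b,b]$ with $b$ odd, and $q=2$. By Step 2, $a_1>a_2$. So $k\ge2$, and the parts of $\nu$ are
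\[
a_1/2,\quad a_2/2-1,\quad(b+1)/2,\quad(b-1)/2 .
\]
No three of them are equal, so \eqref{eq.shape} forces $k=2$. But then $\dd=[4,2,1,1]$ and $\nu=[2,1]$, which also violates \eqref{eq.shape}.

Therefore $\dd=[b^m]$, or $\dd=[a,b^m]$ with $a>b$ even, and $m\ge3$. If $b$ is even, Step 3 gives $b=2k$, so $D$ is admissible.

Suppose that $b=2h+1\ge3$. Then $m\ge4$, and $u_b=u_{b-1}+u_1\ge4$. The datum
\[
([b^4];[h+1,h+1,h,h-1]^t;2)
\]
has $u'_b=4$, $u'_{b\pm1}=2$, and all other $u'_j\le2$. The summand given by Lemma~\ref{lem.summand} has a segment with an interior index of weight $4$ at which $u\ge4$. This is not admissible, so $\dd=[b^4]$ and $q=2$.

Now $D^*=([(n-b)^4];p^*;2)$ is orthogonal, with $u^*_{n-b}\ge4$. Choosing an isotropic line in $F_k^\perp/F_k$ gives an \'etale double cover
\[
X([(n-b)^4];(p^*,1);0)\longrightarrow X(D^*).
\]
The value of $u_{n-b}$ is unchanged, because the entries of $p^*$ are positive. The source is singular by Lemma~\ref{lem.rect}, a contradiction.

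So $b=1$. The partition $[1^m]$ is admissible. If $\dd=[a,1^m]$, then $m-q\ge2$ and $\nu=[a/2,1^{(m-q)/2}]$. By \eqref{eq.shape}, $a=2$ or $a=2k$, and again $D$ is admissible.

\smallskip
\emph{Step 5: the case $q=0$, $k=2$.} If $\ve=-1$, Steps 2 and 3 give $m_1m_3=0$ and $m_2\le1$. So (A) holds.

Let $\ve=1$, so that $m_1\equiv m_3\pmod2$. If $m_2=0$, Step 2 gives (A). Otherwise it gives $m_1=m_3\le1$. Then $u_2\equiv m_1\pmod 2$, and $u_2\le C_2-|p|=m_2+m_1$. If $u_2\le3$, then (B) holds. If $u_2\ge4$, then $m_2\ge4$. In that case Lemma~\ref{lem.summand}, applied to $([2^4];(2,2);0)$, gives a summand that is singular by Lemma~\ref{lem.rect}.

\smallskip
\emph{Step 6: the case $q=0$, $k\ge3$.} Passing to $D^*$ replaces $\nu$ by its complement in a $c_1\times k$ rectangle. So we may assume $\nu=[k^g,1^y]$ with $y\ge k$. By the definition of $\nu$, the even parts of $\dd$ equal $2$, and its odd pairs are among $(1,1)$, $(n-1,1)$ and $(n-1,3)$. If $\ve=-1$, only $(1,1)$ occurs, and Step 3 gives (A).

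If $\ve=1$, then
\[
\dd=[(n-1)^g,3^{m_3},2^{m_2},1^{m_1}],\qquad m_3\le g\le1 .
\]
If $m_2=m_3=0$, then (A) holds. If $m_2>0$, put $\dd'=[2,2]$. Otherwise $y=1+m_1/2\ge3$, and we put $\dd'=[3,1]$. In both cases $\dd'$ admits a $0$-subspace with partition $[2]$, and its complement $\dd''$ has $\nu(\dd'',0)=[k^g,1^{y-2}]$. So $V$ has a $0$-subspace with partition $\nu'=[k^g,2,1^{y-2}]$.

All $p_s$ exceed $g$, so $v_1(\nu,p)\ge k-1\ge2$. Hence $v_i(\nu',p)=v_i(\nu,p)-\chi(i=1)$ is positive for $0<i<k$. But $\nu'$ has both $1$ and $2$ as parts less than $k$. This contradicts Proposition~\ref{prop.fiber} and Lemma~\ref{lem.A}(1), and completes the proof.
\end{proof}

\section{Very even orbits and the proof of the main theorem}\label{sec.even}

Call $D$ \emph{very even} if $\ve=1$, $q=0$, and all parts of $\dd$ are even. Let $X^+(D)$ and $X^-(D)$ be the halves on which $\dim F_k/(F_k\cap F^0)$ is even and odd, respectively.

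If $D$ is also primitive, both halves are nonempty. Indeed, $F^0$ occurs as $F_k$. So does the subspace obtained from it by using \eqref{eq.F}, with $\dim U=1$ and $\varphi=0$, on the Jordan blocks of one size.

\begin{proposition}\label{prop.even}
Let $D$ be primitive, very even and not admissible. Then $X^+(D)$ is singular. The half $X^-(D)$ is smooth exactly when $k=2$ and $u_2=4$. In that case $\dd=[2^m]$, and $X^-(D)$ is a $\PP^{m-3}$-bundle over $\PP^{m-1}$.
\end{proposition}

\begin{proof}
Suppose first that $\dd$ has parts $a>b$. Take the summand $D'$ and the vector $\xi$ from Step 2 above; their construction did not use smoothness. It suffices to show that both halves of $X(D')$ are singular. The half containing $Z([a,b],\xi)$ is determined by the parity of $\xi_1+\dots+\xi_k$.

If some $p'_s$ is odd, exchanging $\xi_s$ and $\xi_{n+1-s}$ gives a singular fixed component in the other half. If all $p'_s$ are even, take instead $\xi_s=\xi_{n+1-s}=p'_s/2$. This minimizes the number of entries equal to $2$. That number is even and less than $b$, hence at most $b-2$. Some $p'_s$ equals $2$, and we may replace the corresponding pair $(1,1)$ by $(2,0)$. The two vectors give fixed components in different halves, and both are singular by Lemma~\ref{lem.A}(2).

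Now let $\dd=[(2h)^m]$ and $k\ge3$. Primitivity gives $0<p_s<m$ for all $s$. Arranging the entries in decreasing order, we find
\[
\tfrac12u_{2h}=\sum_{s\le h}(m-p_s)=\sum_{s>h}p_s\ge\max(h,k-h)\ge2 .
\]
By \eqref{eq.vr}, both $\nu_0$ and $\nu_1$ have $v_i>0$ for $0<i<k$. We apply Proposition~\ref{prop.fiber} and Lemma~\ref{lem.A}(1) to them. If $X^+(D)$ were smooth, $\nu_0$ would give $m\ge k$. Then $m\ge4$, contradicting Lemma~\ref{lem.rect}. If $X^-(D)$ were smooth, $\nu_1$ would give $m\ge4$, and then $h+1=k$ and $h-1=0$. This contradicts $k\ge3$.

Finally let $k=2$. Then $\dd=[2^m]$ and $u_2=2\min(p_1,p_2)\ge4$. So $X^+(D)$ is singular by Lemma~\ref{lem.rect}. If $u_2\ge6$, the singular summand $([2^4];(2,2);0)$ has a primitive complement. Both halves of that complement are nonempty, so both halves of $X(D)$ are singular.

If $u_2=4$, then $F^0=\ker e$, and $\dim F_2/(F_2\cap F^0)=\operatorname{rank}e|_{F_2}\le2$. On $X^-(D)$ this rank is $1$. Then $F_2$ is determined by the hyperplane $F_2\cap F^0$, so $F_2=F(U,0)$ with $U\in\PP(M)$. The subspace $F_1$ is arbitrary between $eF_2$ and $F_2\cap F^0$. Since $p_1\in\{2,m-2\}$, it ranges over a $\PP^{m-3}$.
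\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Theorems~\ref{thm.product} and \ref{thm.primitive}, $X(D)$ is smooth exactly when all segments are admissible. In that case $X(D)\sim T$ for a tower $T$. This proves the theorem whenever $\mu_P^{-1}(e)^{\rm red}=X(D)$.

Let $\ve=1$ and $q=0$. If $\dd$ has an odd part, an isometry of determinant $-1$ centralizes $e$. It exchanges the two halves, so the theorem holds here too.

Let $D$ be very even. All $u_{2i}$ are even. Cutting at every $2i$ with $1\le i\le k$ and $u_{2i}=0$ gives $X(D)\cong\prod_JX(D_J)$, with each $D_J$ primitive and very even. The construction in Proposition~\ref{prop.cut} shows that $\dim F_k/(F_k\cap F^0)$ is the sum of the corresponding numbers for the factors.

If there are at least two segments, each half of each $X(D_J)$ occurs as a factor of an open and closed subset in each half of $X(D)$. A half of $X(D)$ is then smooth exactly when $X(D)$ is. If there is one segment, then $X^\pm(D)\cong X^\pm(D_J)$. By Proposition~\ref{prop.even}, the only additional smooth half is the sporadic one, and it is a tower. If there is no segment, $X(D)$ is a point.
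\end{proof}

\begin{example}
Take $\dd=[3,2,2,1]$ in $\mathfrak{so}_8$. For the type $((2,2);0)$ we have $(u_1,\dots,u_4)=(4,3,4,0)$, with weights $(1,2,1)$. The fiber is a $\PP^1$-bundle over $\PP^1$, although $P$ is not a pseudo-polarization. For the type $((2,1,1);0)$ the weights are $(1,2,1,0,0)$, so the fiber is singular. This is the example of \cite[II.11.6]{Spa82}.
\end{example}

\begin{example}
Smoothness is not determined by $e$ and the Richardson orbit. In $\mathfrak{sp}_8$, the types $((1,2);2)$ and $((2,2);0)$ both have Richardson orbit $[4,4]$. Take $\dd=[4,2,2]$. The first type has no segment, so its fiber is smooth. The second has a segment with weights $(0,2,0)$ and middle index $2$. This is not admissible for $\ve=-1$, so its fiber is singular.
\end{example}

\begin{example}\label{ex.exc}
Let $G$ have type $G_2$, $F_4$ or $E_8$. Let $e=e_\theta$ be a highest root vector, and let $P$ be the stabilizer of $\CC e$. Then $G/P$ has the least dimension among the nontrivial flag varieties of $G$, namely $5$, $15$ or $57$. So $P$ is a pseudo-polarization of $\OO_e$.

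Write $\theta=\beta+\gamma$ with $\beta,\gamma$ long roots. The root subgroups of $-\beta$ and $-\gamma$ move $e$ inside $\gn$. Hence $e_{-\beta}$ and $e_{-\gamma}$ are tangent to $\mu_P^{-1}(e)^{\rm red}$ at $\gp$. Since $\omega(e_{-\beta},e_{-\gamma})\ne0$, this point is singular by Lemma~\ref{lem.isotropy}. Thus the smoothness theorem of \cite{WW26} does not extend to all simple groups.
\end{example}

\end{document}
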